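\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Multifractal phase transitions in the plane of complex moment orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Above a critical order, the box moments of a strongly intermittent cascade lose their true scaling exponents. We show that these exponents return at complex orders of arbitrarily large real part. For log-normal and log-stable cascades we obtain the complete phase diagram in the right half-plane of orders and the limiting density of zeros of the moments. For real non-integer orders we derive the finite-size expansion, which changes its form at twice the critical order.
\end{abstract}

\noindent
PACS: 02.50.-r, 47.53.+n, 47.27.eb, 05.70.Fh \\
KEYWORDS: multifractals, multiplicative cascades, non-integer moments, Yang--Lee zeros, finite-size expansion.

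\bigskip

Random multiplicative cascades are standard models for intermittent fields in turbulence and geophysics \cite{FRI95,SCH87}. When the intermittency is strong, box moments beyond a critical order diverge with the length of the cascade \cite{KAH76}, the box mass has an algebraic tail \cite{GUI90,LIU00}, and the scaling exponents show a kink, the multifractal phase transition \cite{SCH92}. Wolf, Schmiegel and Greiner \cite{WOL99} traced this kink to the resummation of small scales. They wrote the box moments of integer order as finite sums over partitions and recovered the true exponents from $n$-point correlation densities. For real orders, later work has given exponential rates of growth and convergence \cite{ALS09} and the order of growth at the critical point \cite{HAN23}. Non-integer and complex moments and their Yang--Lee zeros \cite{YAN52} have been studied for the random energy model, which has no hierarchical correlations \cite{GAR89,SAA03,OGU08,DER14}, and such zeros have been located numerically for spin glasses on trees \cite{OBU10}. To our knowledge, neither the phase diagram at complex order nor the non-integer counterpart of the partition formula has been established for the cascade. We will derive both. It turns out that the true exponents can be read from the box moments themselves, at complex orders whose real part is as large as we like.

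We use the binary cascade of Ref.~\cite{WOL99}. The unit interval is halved $J$ times. At each halving the densities in the two halves are multiplied by weights $q_L,q_R$, drawn afresh from a symmetric splitting function; the two weights may depend on each other. We assume that $q>0$, that $\langle q\rangle=1$, that all positive moments of $q$ are finite, and that $q>2$ with positive probability. The average of the final density over a box of size $2^{-j}$ is a product of $j$ weights and an independent copy of the resummed density $Z_{J-j}$. In distribution,
\begin{equation}\label{rec}
 Z_0=1,\qquad Z_{k+1}=U_L+U_R,\qquad
 U_L=\tfrac12q_LZ_k,\quad U_R=\tfrac12q_RZ_k',
\end{equation}
where $Z_k$, its copy $Z_k'$ and the pair of weights are independent. The box moment of complex order $s$, with $\re s>0$, is therefore
\begin{equation}\label{box}
 M_s(J,j)=\langle q^s\rangle^j\,f_{J-j}(s),\qquad f_k(s)=\langle Z_k^s\rangle .
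\end{equation}
The first factor carries the true exponents $\tau(s)=\log_2\langle q^s\rangle$, and any transition comes from the second. We put
\begin{equation}
 m(s)=2^{1-s}\langle q^s\rangle,\qquad
 \varphi(t,t')=\langle (q_L/2)^t(q_R/2)^{t'}\rangle .
\end{equation}
On the positive axis $\psi=\ln m$ is strictly convex, with $\psi(0^+)=\ln2$ and $\psi(1)=0$.

There are two types of cascade \cite{KAH76}. If $\psi'(1)<0$ the cascade is nondegenerate, and $Z_k$ converges to a limit $Z$ of mean one. The critical order $n_c>1$ then solves $m(n_c)=1$, and we set $v=0$. If $\psi'(1)\ge0$ the cascade is degenerate. In that case $n_c\le1$ denotes the solution of $n\psi'(n)=\psi(n)$, and $v=\psi(n_c)/n_c$ is the frozen free energy of Ref.~\cite{DER88}. For both types we define
\begin{equation}
 h(s)=\ln|m(s)|-v\re s,\qquad
 H=\{s:\ \re s\ge n_c,\ h(s)\ge0\},
\end{equation}
so that $h(n_c)=0$ and $h'(n_c)\ge0$ along the real axis. The rest of the right half-plane is called $O$. We set $\Lambda=h$ on $H$ and $\Lambda=0$ on $O$. The weights are called regular if
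\begin{align}
 &h(x+iy)\ \text{is strictly decreasing in } y\ge0 &&\text{for } x\ge n_c, \label{R1}\\
 &h(\theta s)>\theta h(s) &&\text{for } s\in H,\ \theta>1. \label{R2}
\end{align}
We state the results first and give their derivation afterwards.

\medskip\noindent
(I) {\em For regular weights the following holds.

(a) In the interior of $H$, $f_k(s)/m(s)^k$ converges to a holomorphic function $B(s)\not\equiv0$.

(b) If the cascade is nondegenerate, $f_k(s)$ converges throughout $O$. The limit $f(s)$ is the analytic continuation of $\langle Z^s\rangle$ from the strip $0<\re s<n_c$. In (a) and (b) the convergence is exponentially fast and locally uniform.

(c) For both types of cascade,
\begin{equation}\label{free}
 k^{-1}\ln|f_k(s)|\longrightarrow v\re s+\Lambda(s)
\end{equation}
locally in $L^1$ on $\re s>0$. The zeros of $f_k$, each given weight $1/k$, converge weakly to the measure on the boundary $\partial H$ with line density $|m'(s)/m(s)-v|/2\pi$.

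(d) Regularity may be dropped if the cascade is nondegenerate and $q$ has a density, in the following sense: for every $X$ there is a $\kappa$ such that $f_k(s)$ converges exponentially fast to the continuation $f(s)$ whenever $0<\re s\le X$ and $|\im s|\ge\kappa\re s$.}

\medskip
For a nondegenerate cascade with regular weights, and away from the isolated zeros of $f$ and $B$, the box moments thus behave for $J\to\infty$ as
\begin{equation}\label{phases}
 M_s(J,j)\simeq
 \begin{cases}
  f(s)\,2^{j\tau(s)} & (s\in O),\\
  B(s)\,m(s)^J\,2^{j(s-1)} & (s \text{ in the interior of } H).
 \end{cases}
\end{equation}
The first line holds even for $\re s>n_c$, where $\langle|Z^s|\rangle$ is infinite.

For log-normal weights with $\operatorname{Var}\ln q=\sigma^2$ we have $\ln m(s)=\frac12\sigma^2(s-1)(s-n_*)$, where $n_*=2\ln2/\sigma^2$. With $s=x+iy$,
\begin{equation}\label{hyp}
 H=
 \begin{cases}
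  \big\{x\ge\frac{n_*+1}2+\sqrt{y^2+\big(\frac{n_*-1}2\big)^2}\,\big\} & (n_*>1),\\[1mm]
  \big\{x\ge\sqrt{n_*}+|y|\big\} & (n_*\le1).
 \end{cases}
\end{equation}
The zeros collect on a hyperbola, which closes into a right-angled wedge when the cascade degenerates. Their line density is $\sigma^2|s-s_0|/2\pi$, with $s_0=(n_*+1)/2$ and $s_0=\sqrt{n_*}$, respectively. The turbulence value $\sigma=0.42$ of Ref.~\cite{WOL99} gives $n_c=7.86$. The order $s=10$ then shows the trivial exponent, whereas $s=10+5i$ and the whole ray $\re s=\im s$ lie in $O$.

Regularity holds for the entire log-stable family \cite{SCH87},
\begin{equation}
 \ln\langle q^s\rangle=\beta\,\frac{s^\alpha-s}{\alpha-1},\qquad 0<\alpha\le2,\quad\beta>0,
\end{equation}
which is read as $\beta s\ln s$ at $\alpha=1$ and is log-normal at $\alpha=2$. Indeed, $\partial_yh=-\beta\alpha\im(s^{\alpha-1})/(\alpha-1)$, or $-\beta\arg s$ at $\alpha=1$. This is negative for $y>0$ and gives (\ref{R1}). Next,
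\[
 \theta^2\,\partial_\theta\,[h(\theta s)/\theta]=\beta\theta^\alpha\re s^\alpha-\ln2 .
\]
At $s=n_c$, $\theta=1$ this equals $n_ch'(n_c)\ge0$, so (\ref{R2}) follows once $\re s^\alpha\ge n_c^\alpha$ on $H$. For $\alpha\le1$ this is true because $\re s^\alpha\ge x^\alpha$. For $\alpha>1$ write $h=\beta\re s^\alpha/(\alpha-1)-bx+\ln2$. Then $h(n_c)=0$ forces $b>0$, and the claim follows from $h(s)\ge h(n_c)$ and $x\ge n_c$.

The second result concerns real orders and does not require regularity. At integer order $n$, the binomial theorem applied to (\ref{rec}) shows that $f_k(n)$ is a finite sum of terms $[m(n_1)\cdots m(n_r)]^k$ over the partitions of $n$ \cite{WOL99}. The coefficients are constants, or polynomials in $k$ when two rates coincide. For non-integer $s$ we call a rate $\lambda$ admissible if
\begin{equation}\label{adm}
 \lambda=m(s-l)\,m(n_1)\cdots m(n_r),\qquad n_1+\dots+n_r=l,\quad 0\le l<s/2,
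\end{equation}
with positive integers $n_i$. One part of the partition is now non-integer, and it exceeds the sum of the others.

\medskip\noindent
(II) {\em Let the cascade be nondegenerate. For every non-integer $s>n_c$ there are polynomials $P_\lambda$, with $P_{m(s)}=B(s)\ge1$, such that
\begin{equation}\label{exp}
 f_k(s)=\sum_{\lambda\ \mathrm{admissible}}P_\lambda(k)\,\lambda^k+r_k(s),
\end{equation}
where the remainder behaves as follows.

(a) If $s<2n_c$, then $r_k(s)$ converges exponentially fast. For all but finitely many $s$ its limit is $f(s)$, the meromorphic continuation of $\langle Z^s\rangle$ to $0<\re s<2n_c$.

(b) If $s>2n_c$ and $q$ has a density, then $r_k(s)$ has an asymptotic series
\begin{equation}\label{saddle}
 r_k(s)\sim\frac{m(s/2)^{2k}}{\sqrt k}\Big(c_0+\frac{c_1}k+\cdots\Big),
\end{equation}
with
\begin{equation}\label{c0}
 c_0=-\frac{\Gamma(-s/2)^2\,\varphi(s/2,s/2)\,B(s/2)^2}
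 {2\sqrt{\pi\psi''(s/2)}\;\Gamma(-s)\,[m(s)-m(s/2)^2]}\ne0 .
\end{equation}

(c) At the critical order there is a constant $R>0$ such that, locally uniformly in $z\in\mathbb C$,
\begin{equation}\label{cross}
 \frac1k\,f_k\Big(n_c+\frac zk\Big)\longrightarrow R\,\frac{e^{\psi'(n_c)z}-1}{\psi'(n_c)z}.
\end{equation}}

Up to $2n_c$, therefore, the true scaling term $f(s)2^{j\tau(s)}$ survives in the box moment underneath finitely many growing exponentials. Beyond $2n_c$ the factor $k^{-1/2}$ excludes any exact formula of the integer type. By Hurwitz's theorem, (\ref{cross}) places the zeros nearest to the transition at $n_c+2\pi il/(k\psi'(n_c))+o(1/k)$, $l=\pm1,\pm2,\dots$

We now turn to the derivation. Throughout, $x=\re s$, and $C<\infty$ and $\rho<1$ are constants that may change from line to line. They are independent of $k$ and uniform when real parts stay in compact subsets of the stated range. In the degenerate case we replace $q$ by $e^{-v}q$. This multiplies $f_k(s)$ by $e^{-kvs}$, leaves its zeros in place, and lets us take $v=0$ and $h=\ln|m|$ for both types. On the positive axis $\Lambda$ is convex and vanishes up to $n_c$, and $\Lambda(x)/x$ is strictly increasing for $x\ge n_c$.

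The starting point is the strip below the critical order, where
\begin{equation}\label{base}
 |f_k(s)|\le f_k(x)\le C\qquad(0<x<n_c).
\end{equation}
For a nondegenerate cascade this is the theorem of Kahane and Peyri\`ere \cite{KAH76}, by which $Z_k$ is bounded in $L^p$, $p>1$, exactly when $m(p)<1$. For a degenerate cascade $n_c\le1$, and subadditivity gives $f_k(n_c)\le m(n_c)^k=1$. For both types, Jensen's inequality gives $f_k(\delta)\le1$ when $0<\delta\le\min(1,n_c)$.

In the nondegenerate case we also have
\begin{equation}\label{baseconv}
 |f_k(s)-f(s)|\le C(1+|s|)\rho^k\qquad(0<x<n_c),
\end{equation}
with $f(s)=\langle Z^s\rangle$. To see this, condition on the first $k$ generations. The von Bahr--Esseen inequality \cite{BAH65} yields $\langle|Z_{k+1}-Z_k|^p\rangle\le Cm(p)^k$ for $1<p<\min(2,n_c)$. Interpolation with (\ref{base}) gives exponential convergence in $L^p$ for all $p<n_c$; see also Ref.~\cite{ALS09}. It remains to use $|z^s-w^s|\le(|s|/x)\,|z^x-w^x|$ for $z,w\ge0$.

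To leave the strip we separate the linear part of (\ref{rec}), as in Goldie's implicit renewal argument \cite{GOL91}:
\begin{equation}\label{lin}
 f_{k+1}(s)=m(s)f_k(s)+R_k(s),\qquad
 R_k(s)=\langle(U_L+U_R)^s-U_L^s-U_R^s\rangle .
\end{equation}
Its solution is
\begin{equation}\label{sol}
 f_k=m^k+\sum_{i=0}^{k-1}m^{k-1-i}R_i .
\end{equation}
If $|R_k|\le C\mu^k$ with $\mu<|m|$ on some open set of orders, then on that set
\begin{equation}\label{amp}
 f_k=Bm^k-\sum_{i\ge k}m^{k-1-i}R_i=Bm^k+O(\mu^k),\qquad
 B=1+\sum_{i\ge0}m^{-i-1}R_i ,
\end{equation}
locally uniformly, and $B$ is holomorphic.

A crude bound on $R_k$ suffices near the real axis. Let $0<\delta\le\min(1,n_c)$ and $x>\delta$. If $U_R\le U_L$, then $|(U_L+U_R)^s-U_L^s|$ and $|U_R^s|$ are both at most $C(1+|s|)U_L^{x-\delta}U_R^\delta$. The opposite case is symmetric. Averaging gives
\begin{equation}\label{crude}
 |R_k(s)|\le C(1+|s|)\,f_k(x-\delta).
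\end{equation}
Starting from (\ref{base}) and advancing in steps of $\delta$ with (\ref{sol}), we obtain
\begin{equation}\label{growth}
 \limsup_{k\to\infty}k^{-1}\ln f_k(x)\le\Lambda(x)\qquad(x>0).
\end{equation}
This is locally uniform because $f_k(x)^{1/x}$ increases with $x$. Hence (\ref{amp}) applies wherever $x>n_c$ and $|m(s)|>e^{\Lambda(x-\delta)}$, and in particular near every real $s>n_c$. For real $s>\max(1,n_c)$ all $R_i$ are positive, so $B(s)\ge1$.

The bound (\ref{crude}) discards the phases, which are responsible for (Ib). To keep them we use the Mellin--Barnes integral \cite{WHI27}
\begin{equation}\label{MB}
 (U_L+U_R)^s=\int\frac{dt}{2\pi i}\,K(t)\,U_L^tU_R^{s-t},\qquad
 K(t)=\frac{\Gamma(-t)\Gamma(t-s)}{\Gamma(-s)} .
\end{equation}
The contour runs upwards, with the poles $0,1,2,\dots$ on its right and the poles $s,s-1,\dots$ on its left. Related integrals over complex block sizes are used for the random energy model in Ref.~\cite{DER14}. Moving the contour across $t=l$ or $t=s-l$ splits off the term $\binom slU_L^lU_R^{s-l}$ or its mirror image. For $l=0$ these are the two terms subtracted in $R_k$. For a contour inside $0<\re t<x$ we can average under the integral and find
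\begin{gather}
 R_k(s)=\sum_{l\ge1}N_l\binom slG_k(l)+\int\frac{dt}{2\pi i}\,K(t)\,G_k(t), \label{key}\\
 G_k(t)=\varphi(t,s-t)\,f_k(t)\,f_k(s-t).\nonumber
\end{gather}
Here $N_l\in\{0,1,2\}$ counts how many of the two poles $l$ and $s-l$ have been crossed. On a vertical line $\re t=c$ we have $N_l=\mathbf 1_{l<c}+\mathbf 1_{l<x-c}$, and the formula extends to integer $s$ by continuity. H\"older's inequality gives $|\varphi(t,s-t)|\le m(x)/2$. At a fixed distance from the poles, Stirling's formula gives
\begin{equation}\label{stir}
 |K(t)|\le C(1+|s|+|t|)^C\,e^{-\pi d(t)},
\end{equation}
where $d(t)$ is the distance of $\im t$ from the interval between $0$ and $\im s$. This justifies the contour shifts and the averaging.

The decisive step is to bend the contour along the ray through $s$. Fix $\delta=\min(1,n_c)/4$ and consider the truncated sector
\[
 \Omega(X,\kappa)=\{t:\ \delta\le\re t\le X,\ |\im t|\ge\kappa\re t\},\qquad\kappa>0 .
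\]
We claim that if $a\ge0$ and
\begin{equation}\label{hypo}
 \sup\{|m(t)|e^{-a\re t}:\ t\in\Omega(X,\kappa),\ \re t\ge n_c\}<1,
\end{equation}
then
\begin{equation}\label{sector}
 |f_k(t)|\le C(1+|t|)^C\,e^{ka\re t}\qquad\text{on }\Omega(X,\kappa).
\end{equation}
We claim further that, for $a=0$ and a nondegenerate cascade, $f_k$ converges on $\Omega(X,\kappa)$ with an error at most $C(1+|t|)^C\rho^k$.

Only $X\ge n_c$ needs proof. Since $m'$ is bounded on vertical strips, (\ref{hypo}) remains true with $\re t\ge n_c$ replaced by $\re t\ge x_1$, for some $x_1\in(2\delta,n_c)$. Up to real part $x_1$ the claims are (\ref{base}) and (\ref{baseconv}). We increase the real part in steps of $\delta$.

Let $s$ lie in the sector with $x>x_1$. By conjugation we may take $\im s>0$. Put $t_0=\delta s/x$ and use the contour
\begin{equation}\label{contour}
 \delta-i\infty\ \longrightarrow\ t_0\ \longrightarrow\ s-t_0\ \longrightarrow\ (x-\delta)+i\infty ,
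\end{equation}
made of a vertical ray, a straight segment and another vertical ray. It is symmetric under $t\mapsto s-t$ and meets the real axis only at $\delta<1$. Consequently all $N_l$ vanish. Its distance from the poles is at least $\delta\min(1,\kappa)$. Along it, each of $t$ and $s-t$ either has real part $\delta$ or belongs to $\Omega(x-\delta,\kappa)$. The induction hypothesis applies to both factors of $G_k$, and their exponents add up to $kax$. With (\ref{stir}) we get
\begin{equation}\label{Rbound}
 |R_k(s)|\le C(1+|s|)^C\,e^{kax}.
\end{equation}
Because $|m(s)|\le\rho e^{ax}$, the sum in (\ref{sol}) is geometric, and (\ref{sector}) follows at $s$.

For the second claim the same integral shows that $R_k(s)$ tends to a limit $R(s)$, with an error at most $C(1+|s|)^C\rho^k$. As $|m(s)|\le\rho$, (\ref{sol}) gives convergence to $R(s)/(1-m(s))$ with an error of the same form. This completes the induction.

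Statement (Id) is now immediate. By the Riemann--Lebesgue lemma $m(x+iy)\to0$ as $|y|\to\infty$, uniformly for $n_c\le x\le X$. So (\ref{hypo}) holds with $a=0$ for large $\kappa$.

For regular weights, (\ref{R1}) reduces the supremum in (\ref{hypo}) to the compact segment $t=x'(1+i\kappa)$, $n_c\le x'\le X$. Let $s\in O$ with $x\ge n_c$, so that $\im s\ne0$. Choose $X>x$ and $\kappa<|\im s|/x$ with $X(1+i\kappa)\in O$. By (\ref{R2}) the whole segment lies in $O$, and (\ref{hypo}) holds with $a=0$. Thus $O$ is covered by the strip $0<x<n_c$ and by sectors attached to it. In particular $O$ is connected, and $f_k$ is locally bounded on $O$ uniformly in $k$, for both types of cascade. For a nondegenerate cascade we obtain (Ib).

The interior of $H$ is the set where $x>n_c$ and $h>0$. It is connected, since by (\ref{R1}) each of its points can be joined vertically to the real axis. Its real points have been treated with (\ref{crude}). Let $s$ be a non-real point and $\kappa=|\im s|/x$. By (\ref{R2}), the ratio $h(t)/\re t$ at $t=x'(1+i\kappa)$, $n_c\le x'\le x-\delta$, is strictly smaller than $h(s)/x$. Hence (\ref{hypo}) holds on $\Omega(x-\delta,\kappa)$ for some $a$ with $0\le a<h(s)/x$. By continuity it still holds on a slightly larger sector. The contour (\ref{contour}) then gives (\ref{Rbound}) in a neighbourhood of $s$, where $e^{ax}<|m|$. Now (\ref{amp}) proves (Ia), and $B\not\equiv0$ because $B\ge1$ at large real orders.

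For (Ic) we use a standard argument from potential theory, applied to zeros of partition functions for instance in Ref.~\cite{SOK04}. The functions $u_k=k^{-1}\ln|f_k|$ are subharmonic and locally uniformly bounded above. They tend to $h$ in the interior of $H$, except at the zeros of $B$. By Theorem 4.1.9 of Ref.~\cite{HOR90}, every subsequence has a further subsequence that converges locally in $L^1$ to a subharmonic function $u$. Along it $\limsup u_k\le u$ everywhere, with equality almost everywhere. Therefore $u=h$ in the interior of $H$ and $u\le0$ on $O$. If $u_k\to0$ at a single point of $O$, the maximum principle forces $u=0$ on all of $O$.

For a nondegenerate cascade $s=1$ is such a point. For a degenerate cascade take real $x<n_c<x'<x''$, with $B(x')B(x'')\ne0$. Convexity of $u_k$ on the real axis gives
\[
 \liminf_{k\to\infty}u_k(x)\ge h(x')-(x'-x)\,\frac{h(x'')-h(x')}{x''-x'} .
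\]
The right side tends to zero as $x',x''\downarrow n_c$, because here $h(n_c)=h'(n_c)=0$. So $x$ is such a point.

The boundary $\partial H$ has zero area, and (\ref{free}) follows. The normalised counting measure of the zeros is $\Delta u_k/2\pi$, which therefore converges to $\Delta\Lambda/2\pi$. The function $\Lambda$ is continuous and harmonic off $\partial H$, and its normal derivative jumps across $\partial H$ by $|\nabla h|$. In the original normalisation this jump is $|m'/m-v|$, which proves (Ic).

We come to (II). For real non-integer $s$ we use (\ref{key}) on the line $\re t=s/2$:
\begin{equation}\label{mid}
 R_k(s)=2\sum_{1\le l<s/2}\binom sl\varphi(l,s-l)\,f_k(l)\,f_k(s-l)+I_k,
\end{equation}
\begin{equation}\label{Ik}
 I_k=\int_{-\infty}^{\infty}\frac{dw}{2\pi}\,
 \frac{|\Gamma(-\frac s2+iw)|^2}{\Gamma(-s)}\,
 \varphi(\tfrac s2+iw,\tfrac s2-iw)\,\big|f_k(\tfrac s2+iw)\big|^2 .
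\end{equation}
We show by induction on the integer part of $s$ that (\ref{exp}) holds for all non-integer $s>1$ with
\begin{equation}\label{rk}
 \limsup_{k\to\infty}k^{-1}\ln|r_k(s)|\le2\Lambda(s/2),
\end{equation}
and with $r_k=\mathrm{const}+O(\rho^k)$ if $s<2n_c$. For $s<n_c$ this is (\ref{baseconv}), with all $P_\lambda=0$.

For $s\ge n_c$, insert into (\ref{mid}) the partition formula for $f_k(l)$ and the expansion of $f_k(s-l)$. This produces polynomials times admissible exponentials, and a rest $e_k$. The rest consists of three kinds of terms:
\begin{itemize}
\item the integral $I_k$;
\item the products $f_k(l)\,r_k(s-l)$;
\item polynomials times exponentials $[\prod_im(x_i)]^k$ whose non-integer part has dropped below $s/2$. Here $\sum_ix_i=s$, all parts satisfy $1\le x_i<s/2$, and the non-integer part exceeds $1$.
\end{itemize}
In the recursion (\ref{lin}), a forcing term of the form polynomial times $\lambda^k$ has a particular solution of the same form. So only $e_k$ needs attention.

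If $s<2n_c$, then $s/2$ and all $l$ lie below $n_c$. By (\ref{baseconv}) and the induction hypothesis, the first two kinds are $\mathrm{const}+O(\rho^k)$. The third kind decays exponentially, since $m<1$ on $(1,n_c)$. As $m(s)\ge1$, (\ref{sol}) gives the required form. At $s=n_c$ the constant forcing produces a term linear in $k$, which has the admissible rate $m(s)=1$.

If $s\ge2n_c$, the first kind grows at an exponential rate at most $2\Lambda(s/2)$, by (\ref{growth}). The other two grow at a rate at most $\sum_i\Lambda(x_i)$, where $\sum_ix_i=s$ and all $x_i<s/2$. For the second kind the parts are $l$ and twice $(s-l)/2$; for the third we use $m\le e^\Lambda$ on $[1,\infty)$. Monotonicity of $\Lambda(x)/x$ gives
\begin{equation}\label{maj}
 \sum_i\Lambda(x_i)\le2\Lambda(s/2)<\Lambda(s),
\end{equation}
and the first inequality is strict for $s>2n_c$. After absorbing a multiple of $m(s)^k$ into the sum in (\ref{exp}), we may take
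\begin{equation}\label{tail}
 r_k=-\sum_{i\ge k}m(s)^{k-1-i}e_i ,
\end{equation}
which satisfies (\ref{rk}). This closes the induction. Comparison with (\ref{amp}) shows that $P_{m(s)}=B(s)$ for $s>n_c$.

To identify the constant in (IIa), consider the relation
\begin{equation}\label{cont}
 (1-m(s))f(s)=\sum_{l\ge1}N_l\binom slG(l)+\int_{\re t=c}\frac{dt}{2\pi i}\,K(t)\,G(t),
\end{equation}
where $G$ is $G_k$ with $f$ in place of $f_k$. For $x<n_c$ it is the limit of (\ref{lin}) and (\ref{key}). For $x<2n_c$ we can choose $c$ with both $c$ and $x-c$ in $(0,n_c)$, and by the residue theorem the choice does not matter. The right side then involves $f$ only in the original strip and at the points $s-l$. So (\ref{cont}) continues $f$ meromorphically to $x<2n_c$, one unit strip at a time. By strict convexity of $m$, only finitely many real $s<2n_c$ make one of the products $m(s-l)\prod_im(n_i)$, with $\sum_in_i=l$ and $s-l>1$, equal to $1$. For all other $s$ the constant terms in the induction obey (\ref{cont}), and hence equal $f(s)$.

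For (IIb), the strict inequality in (\ref{maj}) shows that $e_k-I_k$ is exponentially smaller than $m(s/2)^{2k}$. For small $|w|$, (\ref{amp}) allows us to replace $f_k$ in (\ref{Ik}) by $Bm^k$, again with an exponentially smaller error. For the remaining $w$, the density of $q$ ensures $\sup|m(s/2+iw)|<m(s/2)$. Then (\ref{sol}) and (\ref{crude}) give $|f_k(s/2+iw)|\le C(1+|w|)\mu^k$ with $\mu<m(s/2)$, so by (\ref{stir}) these $w$ are negligible. Since
\[
 |m(s/2+iw)|^2=m(s/2)^2\,e^{-\psi''(s/2)w^2+O(w^4)},
\]
Laplace's method gives an asymptotic series in $1/k$ for $\sqrt k\,I_k/m(s/2)^{2k}$. Its first term is
\[
 \frac{\Gamma(-s/2)^2\,\varphi(s/2,s/2)\,B(s/2)^2}{2\,\Gamma(-s)\sqrt{\pi\psi''(s/2)}} .
\]
The geometric summation (\ref{tail}) preserves the form of the series and multiplies this term by $-1/[m(s)-m(s/2)^2]$. This proves (\ref{saddle}) and (\ref{c0}), and $c_0\ne0$ because $B(s/2)\ge1$.

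For (IIc), use (\ref{key}) on a line $\re t=c$ with $0<c<1$ and $n_c-c$ not an integer. For $s$ in a small disc around $n_c$, all orders on the right side have real part below $n_c$. Hence $R_k(s)=R(s)+O(\rho^k)$ with $R(s)$ holomorphic, and (\ref{sol}) gives
\[
 f_k(s)=R(s)\,\frac{m(s)^k-1}{m(s)-1}+O\big(1+|m(s)|^k\big).
\]
Setting $s=n_c+z/k$ yields (\ref{cross}) with $R=R(n_c)$. This constant is positive by Fatou's lemma applied to (\ref{lin}).

Some condition on the weights is needed in (I), because further phases can occur. Let $q_L,q_R$ be independent. Let $q/2$ equal $2$ with probability $1/100$, equal $8$ with probability $4^{-10}/100$, and otherwise take the value below $1/2$ fixed by $\langle q\rangle=1$. Then $m(s)$ differs from $2^s(1+4^{s-10})/50$ by at most $2^{1-x}$. It follows that $n_c>2$, that $m(8)<m(8.1)<6$, and that $|m|>7.6$ on the line $x=9$.

By (\ref{crude}) with $\delta=1$, $f_k=Bm^k+O(6^k)$ on this line, and $B$ has only isolated zeros there because $B(9)\ge1$. Now take $x=10$ and apply (\ref{key}) with $c=1.9$. By (\ref{growth}) and convexity, every term except $l=1$ is $O(6^k)$. Near $s=10+i\pi/\ln4$ we have $|m(s)|<1$, and yet
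\begin{equation}
 f_k(s)=\frac{s\,m(s-1)\,B(s-1)}{2\,[m(s-1)-m(s)]}\;m(s-1)^k+O(6^k).
\end{equation}
Apart from isolated points, the moments there grow at the rate $m(s-1)$, which belongs to neither phase of (\ref{phases}).

In conclusion, the artifact identified in Ref.~\cite{WOL99} occupies a definite region of the plane of orders. For log-normal and log-stable cascades this region is exactly $H$, and its boundary carries the limiting distribution of zeros. Outside it, the ordinary box moments of a nondegenerate cascade converge and scale with the true exponents, also far to the right of the critical order. On the real axis the partition formula extends to non-integer orders, with a convergent remainder below $2n_c$ and a saddle-point remainder above. All of these statements concern ensemble averages. The convergence for $\re s>n_c$ rests on cancellation of phases, and we make no claim about the number of realisations needed to observe it.

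\end{document}
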